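\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\tilde{O}}
\newcommand{\List}{\textsc{List}}

\title{A Short Proof for Triangle Detection in $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abboud, Safier, and Wallheimer proved that if a $k$-vertex pattern $H$ has a ``nice'' $3$-coloring, then Triangle Detection in $H$-free graphs has a combinatorial algorithm running in $\tO(n^{3-1/2^{k-3}})$ time, or in $\tO(n^{3-1/2^{k-4}})$ time when $H$ contains a triangle.

We give a short, self-contained proof. The algorithm is a recursive three-step loop. It searches a block of vertices by brute force, and charges the cost to the largest neighborhood in the block, which it then deletes. It needs no randomness, no color-coding, no distinction between low and high degrees, and no algorithms for base cases.

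The same proof lists all triangles, in time $O(n^{3-1/(k-2)})$ and $O(n^{3-1/(k-3)})$ respectively. These are the improved bounds recently obtained by Abboud, Akmal, Safier, and Wallheimer, without their polylogarithmic factors.
\end{abstract}

\section{Introduction}\label{sec:intro}

Triangle Detection is the task of telling whether an $n$-vertex graph has three pairwise adjacent vertices. Testing every edge against every vertex takes $O(n^3)$ time, and fast matrix multiplication is polynomially faster~\cite{IR}. The BMM Conjecture asserts that no \emph{combinatorial} algorithm, meaning one that avoids such algebraic tools, achieves a polynomial improvement (see~\cite{VW}).

Abboud, Safier, and Wallheimer~\cite{ASW} asked when this barrier can be broken for graphs that exclude a fixed pattern $H$ as a subgraph. Their main theorem covers the following patterns. Throughout, $k$ is the number of vertices of $H$.

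\begin{definition}[Nice colorings~\cite{ASW}]\label{def:nice}
Fix a proper $3$-coloring of $H$. Call a vertex \emph{removable} if all its neighbors have the same color, which includes the case that it has none. The coloring is \emph{nice} if deleting removable vertices one at a time, for as long as possible, ends in the empty graph or in a triangle.
\end{definition}

\begin{theorem}[\cite{ASW}]\label{thm:asw}
If $H$ has a nice coloring, then a combinatorial algorithm solves Triangle Detection in $H$-free graphs with probability $1-O(1/n)$, in time
\[
\begin{cases}
\tO\big(n^{3-1/2^{k-3}}\big) & \text{if $H$ has no triangle,}\\
\tO\big(n^{3-1/2^{k-4}}\big) & \text{if $H$ has a triangle.}
\end{cases}
\]
\end{theorem}

Their proof treats low-degree vertices by brute force and high-degree vertices by sampling and recursion, with a different threshold at every level. We show that this division is unnecessary, and so is most of the machinery around it.

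\subsection{Our result}

We prove Theorem~\ref{thm:asw} in the following stronger form.

\begin{theorem}\label{thm:main}
Let $H$ have a nice coloring and $k\ge4$ vertices. Put $d=k-2$ if $H$ has no triangle, and $d=k-3$ otherwise. Then a deterministic combinatorial algorithm lists all triangles of an $H$-free graph in $O(n^{3-1/d})$ time.
\end{theorem}

For $k\ge4$ this implies Theorem~\ref{thm:asw}, because $d\le 2^{d-1}$. For $k\le3$ an $H$-free graph has no triangle, so there is nothing to compute.

The exponent $3-1/d$ and the use of no randomness are not new. Abboud, Akmal, Safier, and Wallheimer~\cite{AASW} recently gave a deterministic detection algorithm with running time $\tO(n^{3-1/d})$. Our contribution is the proof, which is contained in Sections~\ref{sec:prelim} and~\ref{sec:alg} and relies on no outside result. Table~\ref{tab:compare} shows what it removes.

\begin{table}[ht]
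\centering\small
\caption{The steps of the original proof and what replaces them.}\label{tab:compare}
\medskip
\begin{tabular}{|l|l|l|}
\hline
\textbf{Step} & \textbf{In \cite{ASW}} & \textbf{Here}\\
\hline
Coloring the input & $O(\log n)$ rounds of color-coding & None\\
Low-degree vertices & A cleanup with one threshold per level & No special treatment\\
Embedding a vertex & A random hitting set & The largest degree in a block\\
Bottom of the recursion & Algorithms for $3$- and $4$-vertex patterns & Return at once\\
Running time & A recurrence and an optimization & One sum over the levels\\
\hline
\end{tabular}
\end{table}

\paragraph{Paper organization.}
Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:alg} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conc} concludes.

\section{Technical Overview}\label{sec:overview}

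We search for triangles in a product $A\times B\times C$ of three vertex sets, starting with $V\times V\times V$.

\subsection{Embedding by pivots}
The following mechanism is from~\cite{ASW}. Choose a \emph{pivot} $p\in A$, shrink $B$ to the neighbors of $p$, and set $p$ aside. Now $p$ can play the role of any pattern vertex that belongs in $A$ and has all its neighbors in $B$. The smaller instance therefore excludes a smaller pattern.

Take $H=C_5$ as an example. Shrink $B$ to the neighbors of a pivot $p\in A$, and then shrink $C$ to the neighbors of a pivot $q$ from the new $B$. A remaining triangle $(a,b,c)$ would close the $5$-cycle $p,q,c,a,b$. So after two pivots there is nothing left to find.

\subsection{Paying for brute force with deletions}
The difficulty is to reach all triangles with few pivots. We cut $A$ into $r$ blocks and take one pivot from each block in turn. In a block $S$, the pivot is the vertex with the most neighbors in $B$. If $N$ is the set of these neighbors, then the number of edges from $S$ to $B$ satisfies
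\begin{equation}\label{eq:key}
e(S,B)\le |S|\,|N|.
\end{equation}
We test all these edges against $C$ and delete $S$. Then we recurse on $N$ and delete $N$ from $B$.

By~\eqref{eq:key}, the brute force costs at most $|S||C|\approx|A||C|/r$ per vertex deleted from $B$. This holds whatever the degrees are: a dense block is expensive, but it deletes proportionally more. The total is about $|A||B||C|/r$, and there are only $r$ recursive calls. The calls work on disjoint sets of triples, so the brute force adds up to about $n^3/r$ on each level of the recursion.

\section{Related Works}\label{sec:related}

\paragraph{Triangles in $H$-free graphs.}
Nice colorings and the recursion that embeds one removable vertex at a time are due to~\cite{ASW}, which also proves a listing version of Theorem~\ref{thm:asw}. A sequel~\cite{ASW2} relates the problem to its induced and colored variants, and uses the name \emph{degenerate} for nice colorings.

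The closest result to ours is the deterministic $\tO(n^{3-1/d})$ bound in~\cite[Section~1.2.3]{AASW}. That paper also shows that, under the BMM Conjecture, a saving of order $1/k$ in the exponent is optimal for balanced blowups of $C_5$. We have seen the statement of their algorithmic theorem but not its proof. For this reason Table~\ref{tab:compare} compares only with~\cite{ASW}, and anything our argument shares with theirs should be credited to them.

\paragraph{Related techniques.}
Splitting an instance along the neighborhood of a vertex, and recursing on disjoint products of vertex sets, appears in the algorithms of Chan~\cite{Chan} and Yu~\cite{Yu} for general graphs. Charging a search to a vertex of larger degree is in the spirit of Chiba and Nishizeki~\cite{CN}. Working with three copies of the vertex set is a folklore alternative to color-coding~\cite{AYZ}.

\section{Preliminaries}\label{sec:prelim}

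The input $G=(V,E)$ is a simple graph on $n$ vertices. We store it as an adjacency matrix, which can be built in $O(n^2)$ time. The pattern $H$ is fixed, and constants may depend on it. A \emph{copy} of a pattern $F$ is an injective map $V(F)\to V$ that sends edges to edges, and $G$ is \emph{$F$-free} if it has no such copy. Patterns are colored with $1,2,3$.

\begin{definition}[Boxes]
A \emph{box} is a product $X=X_1\times X_2\times X_3$ of subsets of $V$, called its \emph{sides}. The sides may overlap. A \emph{triangle of $X$} is a triple in $X$ whose entries are pairwise adjacent. For a colored pattern $F$, a \emph{copy of $F$ in $X$} is a copy that sends each vertex of color $j$ into $X_j$. The box is \emph{$F$-free} if there is no such copy.
\end{definition}

If $G$ is $H$-free, then the box $V\times V\times V$ is $H$-free under every coloring of $H$.

\section{A Listing Algorithm for Nicely Colored Patterns}\label{sec:alg}

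In this section we prove Theorem~\ref{thm:main}. We first fix the order in which the pattern is embedded.

\begin{claim}[Deletion order]\label{claim:order}
Let $H$ and $d$ be as in Theorem~\ref{thm:main}. There are a proper $3$-coloring of $H$ and patterns $H=H_0,H_1,\dots,H_d$ such that each $H_{i+1}$ is obtained from $H_i$ by deleting a removable vertex, and the vertices of $H_d$ have distinct colors.
\end{claim}

\begin{proof}
Follow the deletions of Definition~\ref{def:nice}. If $H$ has a triangle, then each of its three vertices sees two colors and is never deleted. So the process stops at this triangle after $k-3$ steps.

Otherwise the process ends in the empty graph. We may assume that at least two colors are used, since if not, $H$ has no edges and we can recolor a vertex. Run the process until exactly two colors are present. From then on every vertex is removable, so we delete all but one vertex of each of the two colors. This takes $k-2$ steps in total.
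\end{proof}

\paragraph{The algorithm.}
Let $r=\lceil n^{1/d}\rceil$. The procedure $\List(X,i)$ receives an $H_i$-free box $X$ and lists its triangles. If $i=d$, it returns at once.

Otherwise, let $h$ be the vertex deleted from $H_i$ to obtain $H_{i+1}$. Let $A$ be the side of $X$ with the color of $h$. Let $B$ be the side with the color of the neighbors of $h$ in $H_i$, or either of the other sides if $h$ has no neighbors. Let $C$ be the third side. We write triples in the order $A,B,C$, and the sides keep their colors in recursive calls.

Cut $A$ into at most $r$ nonempty blocks of size at most $\lceil |A|/r\rceil$. For each block $S$ in turn, do the following with the current sets $A$ and $B$.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Pivot.} Find a vertex $p\in S$ with the most neighbors in $B$, and let $N\subseteq B$ be the set of these neighbors.
\item \textbf{Brute force.} List the triangles of $S\times B\times C$ by testing every adjacent pair in $S\times B$ against every vertex of $C$. Delete $S$ from $A$.
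\item \textbf{Recursion.} List the triangles of $A\times N\times C$ as follows. Test the triples whose last entry is $p$ directly, and call $\List\big(A\times N\times(C\setminus\{p\}),\,i+1\big)$ for the rest. Delete $N$ from $B$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run $\List(V\times V\times V,\,0)$. Each triangle of $G$ corresponds to six triples, and we output only the one that is increasing in a fixed order of $V$.

\paragraph{Correctness.}
We show by downward induction on $i$ that if $X$ is $H_i$-free, then $\List(X,i)$ lists each triangle of $X$ exactly once.

Let $i=d$. The vertices of $H_d$ have distinct colors, so any triangle of $X$ would contain a copy of $H_d$ in $X$. Hence $X$ has no triangles.

Let $i<d$. The box passed to the recursive call in step~(iii) is $H_{i+1}$-free. To see this, suppose that it contains a copy of $H_{i+1}$. The copy avoids $p$, because $p$ was deleted from $A$, is not its own neighbor, and is excluded from the third side. The copy also sends every neighbor of $h$ into $N$. So mapping $h$ to $p$ extends it to a copy of $H_i$ in $X$, a contradiction.

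By induction, then, the recursive calls are correct. Thus steps~(ii) and~(iii) each list exactly the triangles that their deletion removes from $A\times B\times C$. After the last block $A$ is empty, so every triangle of $X$ has been listed once.

\paragraph{Analysis.}
Consider a call with $i<d$. Let $\alpha,\beta,\gamma$ be the initial sizes of $A,B,C$, so that $|X|=\alpha\beta\gamma$. The sets $N$ of different blocks are disjoint, since each is deleted from $B$ before the next is chosen. Hence their sizes sum to at most $\beta$.

No vertex of $S$ has more than $|N|$ neighbors in $B$. The number of triples tested in step~(ii), over all blocks, is therefore at most
\[
\sum_S |S|\,|N|\,\gamma\;\le\;\Big\lceil\frac{\alpha}{r}\Big\rceil\beta\gamma\;\le\;\frac{|X|}{r}+n^2 .
\]
The remaining work of the call is $O(n^2)$. Scanning the pairs $S\times B$ takes $O(\alpha\beta)$ time over all blocks, and so do the direct tests in step~(iii). Updating and passing the sets takes $O(n)$ time for each of at most $n$ blocks, and this also pays for calls that return at once.

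There are at most $r^i$ calls at depth $i$. Their boxes are pairwise disjoint, because the children of a call lie inside its box and have disjoint sides $N$. So the sizes of these boxes sum to at most $n^3$, and the total time is
\[
\sum_{i=0}^{d-1}O\Big(\frac{n^3}{r}+r^i n^2\Big)
=O\Big(\frac{n^3}{r}+r^{d-1}n^2\Big)
=O\big(n^{3-1/d}\big).\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:conc}

The theorem of~\cite{ASW}, its listing version, and the improved exponent of~\cite{AASW} all follow from taking one pivot per block and applying inequality~\eqref{eq:key}.

\paragraph{Open questions.}
The dichotomy hypothesis of~\cite{ASW} predicts a strongly subcubic combinatorial algorithm for every $3$-colorable pattern with at most one triangle. Our proof does not reach all these patterns. It needs each pivot to restrict a single side, so that what is left after the recursive call is again a box. A pattern vertex with neighbors of two colors restricts two sides, and the remainder is then no longer a box. Is there a similar charging argument for such vertices?

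\end{document}
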